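\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Wild axisymmetric Euler flows with five velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brkic and Wiedemann showed that admissible weak solutions of the $3D$ incompressible Euler equations are not unique within the class of axisymmetric swirl-free flows. We give a short, self-contained proof. In each meridian half-plane, the moving fluid is allowed only five velocities, the vertices of a regular pentagon. The energy balance then holds trivially, and one explicit iteration produces the initial datum together with a continuum of solutions. These are global, strongly continuous in time, and satisfy the local energy equality. Placing two of them side by side also gives instantaneous loss of axisymmetry.
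\end{abstract}

\maketitle

\section{Introduction}

The motion of an ideal incompressible fluid in $\R^3$ is described by the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t v+\dv_x(v\otimes v)+\nabla_x p=0,\\
\dv_x v=0,\\
v(\cdot,0)=v_0,
\end{cases}
\end{equation}
for a velocity $v$ and a pressure $p$. Axisymmetric flows without swirl behave in many respects like planar ones, and for sufficiently regular data they exist globally and are unique, as was first shown by Ukhovskii and Yudovich~\cite{UY}. Weak solutions of~\eqref{euler}, on the other hand, are not unique~\cite{Scheffer}. De Lellis and Sz\'ekelyhidi~\cite{DS1,DS2} proved by convex integration that this remains so under the local energy inequality, that is, for \emph{admissible} solutions.

Two questions arise for axisymmetric swirl-free data. Can uniqueness fail among admissible solutions that keep the symmetry? Can an admissible solution lose the symmetry at once? Brkic and Wiedemann answered both affirmatively~\cite[Theorems 1.1, 2.8 and 1.2]{BW}, the first answer being their main result. We reprove their theorems in the following form.

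\begin{thm}\label{main}
There are an axisymmetric swirl-free $v_0\in L^\infty(\R^3;\R^3)$ and axisymmetric swirl-free admissible weak solutions $v^s$, $s\in[0,1]$, of~\eqref{euler} on $\R^3\times[0,\infty)$ with datum $v_0$, such that $v^s(\cdot,t)\neq v^{s'}(\cdot,t)$ whenever $s\neq s'$ and $t>0$.
\end{thm}

\begin{thm}\label{breaking}
The same datum $v_0$ has infinitely many admissible weak solutions $v$ on $\R^3\times[0,\infty)$ for which $v(\cdot,t)$ is not axisymmetric at any time $t>0$.
\end{thm}

As in~\cite{BW}, the solutions are $1$-periodic in the vertical direction and have finite energy per period. More precisely, they have speed one in the shell $2<r<3$, vanish outside it, belong to $C([0,\infty);L^2(\R^2\times\mathbb T))$ with $\mathbb T=\R/\mathbb Z$, and satisfy the local energy \emph{equality}. Their common pressure is a step function of the distance $r$ to the axis, so they are not driven from infinity.

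The proof of the main result in~\cite{BW} passes to the $2D$ isentropic Euler system with density $r$ and adapts the schemes of Chiodaroli~\cite{Ch} and Akramov--Wiedemann~\cite{AW}. It needs a description of a convex hull, a perturbation lemma quoted from~\cite{Ch}, a Baire category argument, a second convex integration to prepare the datum, and a differential inequality that gives admissibility for a short time. We keep from~\cite{BW} the momentum variable and the periodic strip. The steps just listed are replaced by three observations.
\begin{itemize}
\item If the speed is $1$ and the pressure is $-\frac12$ in the shell, then the energy density is stationary and the energy flux vanishes. The force exerted on the sides of the shell is balanced by two pressure jumps (Section~\ref{sec2}).
\item With five permitted velocities, a subsolution is a list of five positive masses whose sum is $r$. Any two of them can exchange mass through a plane wave whose direction does not depend on the position. A perturbation is therefore given by one formula on the whole domain, and no covering is needed (Section~\ref{sec3}).
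\item That formula is local in time, and its estimates are uniform in time and in a parameter $s$. Applying it to a family of subsolutions that coincide for $t\le0$ gives solutions with the same datum, so a single iteration suffices.
\end{itemize}
Theorem~\ref{breaking} requires no further construction (Section~\ref{sec4}). No result on convex integration is assumed.

Several ingredients are borrowed. Subsolutions, plane waves joining two states of equal speed, their localisation by a third-order potential, and the use of constant speed and pressure to obtain the energy equality are due to De Lellis and Sz\'ekelyhidi~\cite{DS1,DS2}. Admissible solutions with finitely many states were constructed for the compressible equations by Luo, Xie and Xin~\cite{LXX}, and the idea of working in a simplex comes from there. Our choice of amplitude and the convergence argument are modelled on the scalar toy iteration, with amplitude $\frac12(1-u_k^2)$, in Sz\'ekelyhidi's notes~\cite{Sz}. Demmel and Wiedemann~\cite{DW} recently gave another short self-contained scheme, on the torus. It treats arbitrary data, but controls only the total energy and does not address axisymmetry. For symmetry breaking from planar data, see~\cite{BLNNT,W}.

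\section{Weak solutions in three dimensions and in the meridian half-plane}\label{sec2}

Let $(r,\theta,z)$ be cylindrical coordinates with frame $e_r,e_\theta,e_z$. A field is \emph{swirl-free} if its $e_\theta$-component vanishes, and \emph{axisymmetric} if its components in this frame do not depend on $\theta$. Both notions are understood up to null sets. Operators with a subscript $x$ act in $\R^3$, while $\nabla$, $\dv$ and $\Delta$ are the flat operators in $y=(r,z)\in\HH=(0,\infty)\times\R$.

\begin{Defi}
A bounded pair $(v,p)$ is a \emph{weak solution} of~\eqref{euler} if $\dv_xv=0$ in distributions and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^3}\bigl(v\cdot\partial_t\varphi+v\otimes v:\nabla_x\varphi+p\dv_x\varphi\bigr)\,dx\,dt+\int_{\R^3}v_0\cdot\varphi(\cdot,0)\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty(\R^3\times[0,\infty);\R^3)$. It is \emph{admissible} if
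\begin{equation}\label{energy}
\int_0^\infty\!\!\int_{\R^3}\Bigl(\frac{|v|^2}{2}\partial_tf+\Bigl(\frac{|v|^2}{2}+p\Bigr)v\cdot\nabla_xf\Bigr)dx\,dt+\int_{\R^3}\frac{|v_0|^2}{2}f(\cdot,0)\,dx\ge0
\end{equation}
for all nonnegative $f\in C_c^\infty(\R^3\times[0,\infty))$.
\end{Defi}

From now on the pressure is
\begin{equation}\label{pressure}
p=\begin{cases}
0,& r<2,\\
-1/2,&2<r<3,\\
-1/6,&r>3,
\end{cases}
\qquad\text{so that}\qquad r\partial_rp=\delta_{r=3}-\delta_{r=2}.
\end{equation}
For a vector field $m$ and a symmetric $2\times2$ matrix field $S$ on $\HH$, consider the linear system
\begin{equation}\label{linear}
\partial_tm+\dv S+r\nabla p=0,\qquad\dv m=0.
\end{equation}
With $m=ru$ and $S=ru\otimes u$, this is the axisymmetric swirl-free Euler system for $u=(u_r,u_z)$.

\begin{Defi}
A \emph{meridian flow} is a map $u\in C([0,\infty);L^2_{loc}(\HH;\R^2))$ such that $|u(\cdot,t)|=\mathbf 1_{\{2<r<3\}}$ a.e.\ for every $t\geq0$, and $(m,S)=(ru,ru\otimes u)$ solves~\eqref{linear} in distributions on $\HH\times(0,\infty)$.
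\end{Defi}

\begin{lem}\label{lift}
Assign a meridian flow $u$ to each angle $\theta\in[0,2\pi)$, in a piecewise constant way. Then $v=u_re_r+u_ze_z$ is a weak solution of~\eqref{euler} with pressure~\eqref{pressure} and datum $v(\cdot,0)$, and equality holds in~\eqref{energy}.
\end{lem}

\begin{proof}
Since $v$ and $p$ vanish for $r<2$, we may assume that the test functions vanish near the axis. Put $\psi=(\varphi\cdot e_r,\varphi\cdot e_z)$. We have $v\cdot\nabla_x=u\cdot\nabla$, and the frame does not depend on $y$. Hence
\[
v\otimes v:\nabla_x\varphi=u\otimes u:\nabla\psi,\qquad
r\dv_x\varphi=\dv(r\psi)+\partial_\theta(\varphi\cdot e_\theta).
\]
The last term does not contribute to~\eqref{weak}, because $p$ is independent of $\theta$. As $dx=r\,dy\,d\theta$, the left side of~\eqref{weak} is the integral over $\theta$ of
\[
\int_0^\infty\!\!\int_{\HH}\bigl(m\cdot\partial_t\psi+S:\nabla\psi+p\dv(r\psi)\bigr)\,dy\,dt+\int_{\HH}m(\cdot,0)\cdot\psi(\cdot,0)\,dy.
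\]
This vanishes for each $\theta$, by~\eqref{linear} and the continuity of $u$ at $t=0$. Likewise $\int v\cdot\nabla_xf\,dx=\iint m\cdot\nabla f\,dy\,d\theta=0$. Finally, $|v|^2$ is the same function at all times $t\ge0$, and $(\frac12|v|^2+p)v=0$. This gives equality in~\eqref{energy}.
\end{proof}

Let $D=(2,3)\times(0,1)$, and set $g(t)=e^{-1/t}$ for $t>0$ and $g(t)=0$ for $t\le0$. The following result is proved in Section~\ref{sec3}.

\begin{thm}\label{planar}
There are $\kappa>0$ and meridian flows $u^s$, $s\in[0,1]$, which are $1$-periodic in $z$, coincide at $t=0$, and satisfy
\begin{equation}\label{moment}
\int_Dr^2u^s_z(y,t)\,dy=\kappa s\,g(t)\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{lift} with the same flow $u^s$ at every angle. The resulting admissible solutions $v^s$ are axisymmetric and swirl-free, and have a common datum $v_0$. By~\eqref{moment} they are pairwise different at every positive time.
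\end{proof}

\section{Subsolutions and convex integration in a simplex}\label{sec3}

Let $a_j=(\cos\frac{2\pi j}{5},\sin\frac{2\pi j}{5})$ for $j=1,\dots,5$, and let $b_1,\dots,b_5$ be the standard basis of $\R^5$. To $\mu\in\R^5$ we associate
\[
m(\mu)=\sum_j\mu_ja_j,\qquad S(\mu)=\sum_j\mu_j\,a_j\otimes a_j,
\]
so that $\tr S(\mu)=\sum_j\mu_j$. The linear map $\mu\mapsto(m,S)$ is a bijection onto the five-dimensional space of pairs consisting of a vector and a symmetric matrix. Its inverse is given by
\begin{equation}\label{inverse}
5\mu_j=4\,a_j\cdot Sa_j+2\,a_j\cdot m-\tr S.
\end{equation}
Indeed, for $\mu=b_k$ and $\alpha=2\pi(j-k)/5$, the right side equals $1+2\cos\alpha+2\cos2\alpha=5\delta_{jk}$.

If $\mu=rb_j$, then $(m,S)=(ru,ru\otimes u)$ with the unit vector $u=a_j$. We thus seek solutions of~\eqref{linear} for which $\mu/r$ is a vertex of the standard simplex at almost every point. We approach them from the interior of the simplex. Functions on $D$ are always extended $1$-periodically in $z$, and by zero for $r\notin(2,3)$.

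\begin{Defi}\label{sub}
Given $\kappa>0$, a \emph{subsolution} is a smooth map $\mu=\mu(y,t,s)$ from $\overline D\times\R\times[0,1]$ to $\R^5$, each of whose derivatives is bounded, such that
\begin{enumerate}[(i)]
\item $\inf\mu_j>0$ for every $j$, and $\sum_j\mu_j=r$;
\item $(m(\mu),S(\mu))$ solves~\eqref{linear} in distributions on $\HH\times\R$, for every $s$;
\item $\mu$ does not depend on $s$ for $t\le0$;
\item $\int_Dr\,m_z(\mu)\,dy=\kappa s\,g(t)$ for all $t$ and $s$.
\end{enumerate}
\end{Defi}

\begin{lem}\label{start}
If $\kappa>0$ is small enough, there is a subsolution.
\end{lem}

\begin{proof}
Take $h\in C_c^\infty((2,3))$ with $\int h=1$, and define $\mu$ by~\eqref{inverse} with
\[
m=\begin{pmatrix}0\\-\kappa s\,g(t)h'(r)\end{pmatrix},\qquad
S=\begin{pmatrix}1&\kappa s\,g'(t)h(r)\\ \kappa s\,g'(t)h(r)&r-1\end{pmatrix}.
\]
After extension by zero, $\dv m=0$ and $\partial_tm+\dv S=(\delta_{r=2}-\delta_{r=3},0)$, so (ii) follows from~\eqref{pressure}. Property (iii) is clear, and (iv) follows from $\int rh'=-1$. For (i), note that $\tr S=r$. If $\kappa=0$, then $S\ge I$, and~\eqref{inverse} gives $5\mu_j\ge4-r\ge1$. Hence $5\mu_j\ge\frac12$ for small $\kappa$.
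\end{proof}

Fix such a $\kappa$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$. These quantities are functions of $(t,s)$.

\begin{lem}[Exchange of mass]\label{exchange}
Let $\mu$ be a subsolution, $i\neq j$, and $\chi\in C_c^\infty(D;[0,1])$. Put $A=\chi\mu_i\mu_j/r$. Then there are maps $w_\lambda$ such that $\mu+w_\lambda$ is a subsolution for all large $\lambda$, and
\[
\|w_\lambda\|^2\to\|A\|^2,\qquad\langle w_\lambda,\nu\rangle\to0\qquad(\lambda\to\infty)
\]
uniformly in $(t,s)$, for each fixed subsolution $\nu$.
\end{lem}

\begin{proof}
Write $\xi^\perp=(-\xi_z,\xi_r)$ and $\nabla^\perp=(-\partial_z,\partial_r)$. For a scalar function $\phi$, define the $\R^5$-valued function $L\phi$ by
\[
m(L\phi)=\nabla^\perp\Delta\phi,\qquad
S(L\phi)=-\partial_t\bigl(\nabla\otimes\nabla^\perp+\nabla^\perp\otimes\nabla\bigr)\phi.
\]
Since $\nabla\cdot\nabla^\perp=0$, this pair satisfies $\dv m=0$, $\partial_tm+\dv S=0$ and $\tr S=0$. If the spatial support of $\phi$ lies in a compact subset of $D$, these identities persist after extension, and $\int_Dr\,\partial_r\Delta\phi\,dy=0$. Adding $L\phi$ then preserves (ii), (iv) and the sum $\sum_k\mu_k$.

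Write $a_i-a_j=d\,\xi^\perp$ with $|\xi|=1$ and $d>0$. As $|a_i|=|a_j|$, we have $a_i+a_j=2c\,\xi$ for some $c\in\R$. Therefore
\[
m(b_i-b_j)=d\,\xi^\perp,\qquad S(b_i-b_j)=cd\,(\xi\otimes\xi^\perp+\xi^\perp\otimes\xi).
\]
Set
\[
\ell=\xi\cdot y-ct,\qquad w_\lambda=L\bigl(d\,\lambda^{-3}A\cos\lambda\ell\bigr).
\]
Every term of $L$ has three derivatives. Unless all three fall on the cosine, the contribution is $O(1/\lambda)$. Comparing the remaining terms with the formulas for $b_i-b_j$, we find
\begin{equation}\label{wave}
w_\lambda=A\sin(\lambda\ell)\,(b_i-b_j)+O(1/\lambda)
\end{equation}
uniformly in $(y,t,s)$. Now $\mu_i-A\ge\mu_i(r-\mu_j)/r\ge\mu_i^2/3$, and similarly $\mu_j-A\ge\mu_j^2/3$. Thus (i) is preserved for large $\lambda$. So is (iii), because $A$ does not depend on $s$ for $t\le0$ and $L$ is a differential operator in $(y,t)$. Each derivative of $w_\lambda$ is bounded, so $\mu+w_\lambda$ is a subsolution.

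Finally, \eqref{wave} gives
\begin{align*}
|w_\lambda|^2&=A^2-A^2\cos2\lambda\ell+O(1/\lambda),\\
w_\lambda\cdot\nu&=A(\nu_i-\nu_j)\sin\lambda\ell+O(1/\lambda).
\end{align*}
One integration by parts in the direction $\xi$ shows that the oscillating terms have integrals $O(1/\lambda)$ over $D$, uniformly in $(t,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
Let $(i_k,j_k)$, $k\ge0$, run cyclically through the ten pairs $i<j$. Choose $\chi_k\in C_c^\infty(D;[0,1])$ with $\chi_k\to1$ pointwise in $D$. Starting from the subsolution $\mu^0$ of Lemma~\ref{start}, we use Lemma~\ref{exchange} to find subsolutions $\mu^{k+1}=\mu^k+w^k$ such that, for all $(t,s)$,
\begin{equation}\label{step}
\bigl\|\chi_k\mu^k_{i_k}\mu^k_{j_k}/r\bigr\|^2\le\|w^k\|^2+2^{-k},\qquad
|\langle w^k,\mu^l\rangle|\le2^{-k}\quad(0\le l\le k).
\end{equation}

Fix $(t,s)$ and put $N_k=\|\mu^k\|^2-2^{2-k}$. For $n>l$,
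\[
\|\mu^n-\mu^l\|^2=\|\mu^n\|^2-\|\mu^l\|^2-2\sum_{k=l}^{n-1}\langle w^k,\mu^l\rangle\le N_n-N_l.
\]
So $N_k$ is nondecreasing. It is bounded, since $|\mu^k|\le3$ by (i), and therefore converges. By the same inequality, $\mu^k$ converges in $L^2(D)$ to some $\mu$. In particular $\|w^k\|\to0$. Passing to the limit in the first part of~\eqref{step} along those $k$ with $(i_k,j_k)=(i,j)$, we obtain $\mu_i\mu_j=0$ a.e.\ for every pair $i<j$. As $\sum_j\mu_j=r$, it follows that $\mu\in\{rb_1,\dots,rb_5\}$ a.e.\ in $D$. Hence $u^s=m(\mu)/r$ satisfies
\[
|u^s|=1,\qquad S(\mu)=r\,u^s\otimes u^s\qquad\text{a.e.\ in $D$, for every $(t,s)$.}
\]

For $\psi\in C_c^\infty(D;\R^2)$, property (ii) gives $\frac{d}{dt}\langle m(\mu^k),\psi\rangle=\langle S(\mu^k),\nabla\psi\rangle$, which is bounded uniformly in $k$ and $t$. Thus $t\mapsto\langle ru^s,\psi\rangle$ is Lipschitz, and $u^s$ is weakly continuous in time with values in $L^2(D)$. Its norm is constant, so it is strongly continuous. Property (ii) passes to the limit by dominated convergence in $t$, which shows that $u^s$ is a meridian flow. By (iii) its initial value does not depend on $s$, and (iv) yields~\eqref{moment}.
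\end{proof}

\section{Loss of axisymmetry}\label{sec4}

Lemma~\ref{lift} allows different meridian half-planes to carry different flows, and this is all we need.

\begin{proof}[Proof of Theorem~\ref{breaking}]
Let $s\in(0,1]$. Apply Lemma~\ref{lift} with the flow $u^s$ for $0\le\theta<\pi$ and the flow $u^0$ for $\pi\le\theta<2\pi$. These flows agree at $t=0$, so we obtain an admissible solution $v$ with datum $v_0$. By~\eqref{moment},
\[
\int_Dr^2v_z(r,\theta,z,t)\,dy=\kappa s\,g(t)\,\mathbf 1_{[0,\pi)}(\theta).
\]
If $v(\cdot,t)$ were axisymmetric, the left side would be a.e.\ constant in $\theta$, which is false for every $t>0$. The same formula shows that different values of $s$ give different solutions.
\end{proof}

\begin{rk}
Like the datum in the main theorem of~\cite{BW}, our $v_0$ is produced by the construction. For symmetry breaking alone, \cite[Theorem 4.4]{BW} gives an explicit shear datum, with admissibility understood through the total energy. We do not recover that example, nor the auxiliary results of~\cite{BW} on the isentropic system.
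\end{rk}

\end{document}
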